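\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{conv}[subsubsection]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\NN}{\mathbb{N}}

\title[Taylor approximation in Hensel minimal fields]
{A short proof of Taylor approximation in Hensel minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
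We give a short proof of the Taylor approximation theorem of Cluckers,
Halupczok and Rideau-Kikuchi for $1$-h-minimal valued fields of
equi-characteristic zero, starting from the definition of $1$-h-minimality.
The proof applies one mean value inequality twice: first to show that
derivatives exist, and then to bound Taylor remainders of every order.
The Jacobian Property follows, and the control of parameters in the original
statements is retained.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Over the reals, Taylor's estimate is a consequence of the mean value theorem.
A valued field is totally disconnected, and there a bound on the derivative of
an arbitrary function says nothing about its variation on a given ball. For
definable functions the situation is much better. First order estimates, known
as the Jacobian Property, were obtained by Cluckers--Lipshitz \cite{CLip} for
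fields with analytic structure and by Hrushovski--Kazhdan \cite{HK} for
V-minimal fields. Cluckers, Halupczok and Rideau-Kikuchi \cite{CHR} then
isolated a condition on unary sets, $1$-h-minimality, and deduced from it Taylor
estimates of every order.

This theorem is the central result of \cite{CHR}. It was extended to mixed
characteristic in \cite{CHRV}, and it is an input to point counting
\cite{CHRV,CNSV} and to the Lie theory of definable groups \cite{AH}; see
\cite{Clu} for a recent survey. Generic differentiability has also been studied
under other minimality assumptions \cite{JohC,JohP,AHHJP}. As far as we know,
however, the shortest route from $1$-h-minimality to the Taylor estimates has
remained the one in \cite[Sections~2 and~3]{CHR}. The purpose of this note is to
give a considerably shorter one.

\subsection{The notion of $1$-h-minimality}
Let $K$ be a field with a non-trivial valuation
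$|\cdot|\colon K\to\Gamma_K=\Gamma_K^\times\cup\{0\}$, written multiplicatively,
of arbitrary rank and of residue characteristic $0$. It is a structure in some
language extending that of valued fields. The letter $\lambda$ always denotes an
element of $\Gamma_K^\times$ with $\lambda\le1$. We write
$\rv_\lambda\colon K\to\RV_\lambda$ for the quotient map given by
\[
\rv_\lambda(a)=\rv_\lambda(a')\iff a=a'\ \text{ or }\ |a-a'|<\lambda|a|,
\]
and we drop the index when $\lambda=1$.

\begin{defn}[Preparation]
Let $C\subset K$ be finite and non-empty. The fibers of the map
$x\mapsto(\rv_\lambda(x-c))_{c\in C}$ on $K\setminus C$ are called the balls
\emph{$\lambda$-next} to $C$. The set $C$ \emph{$\lambda$-prepares} $X\subset K$
if each of these balls lies in $X$ or in $K\setminus X$.
\end{defn}

\begin{defn}[$1$-h-minimality; {\cite[Definition~2.3.3]{CHR}}]\label{defn:hmin}
The theory $\Th(K)$ is \emph{$1$-h-minimal} if the following holds in each of its
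models. Given $\lambda$, an element $\xi\in\RV_\lambda$ and a subset $A$ of the
field, every $(A\cup\RV\cup\{\xi\})$-definable subset of the field is
$\lambda$-prepared by some finite $A$-definable set.
\end{defn}

We assume throughout that $\Th(K)$ is $1$-h-minimal.

\subsection{The main results and their proof}
Let $A\subset K$, and let $f\colon K\to K$ be $(A\cup\RV)$-definable. We reprove
the two theorems stated in the introduction of \cite{CHR}, in their full forms
\cite[Theorem~3.2.2 and Corollary~3.2.7]{CHR}.

\begin{thm}[Taylor approximation; see Theorem~\ref{thm:taylor}]
For each $r\in\NN$ there is a finite $A$-definable set $C$ such that, on each
ball $B$ $1$-next to $C$, the function $f$ is $r+1$ times differentiable,
$|f^{(r+1)}|$ is constant, and
\[
\Big|f(x)-\sum_{i=0}^r\frac{f^{(i)}(x_0)}{i!}(x-x_0)^i\Big|
\le|f^{(r+1)}(x_0)|\cdot|x-x_0|^{r+1}\qquad(x_0,x\in B).
\]
\end{thm}

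\begin{thm}[Jacobian Property; see Corollary~\ref{cor:JP}]
There is a finite $A$-definable set $C$ such that, for every $\lambda$ and every
ball $B$ $\lambda$-next to $C$, all values of $f'$ on $B$ and all difference
quotients of $f$ on $B$ have the same image in $\RV_\lambda$.
\end{thm}

The natural strategy is to subtract from $f$ its Taylor polynomial at $x_0$ and
to study the difference $g$. The obstacle is that $g$ is defined using $x_0$, so
that a finite set preparing $g$ may meet $B$. Much of the work in
\cite[Section~3.3]{CHR} goes into choosing auxiliary functions for which this
does not happen.

Our mean value inequality (Proposition~\ref{prop:mv}) allows $g$ to have
arbitrary parameters. It only restricts the parameters of the \emph{relation}
``$g(u)$ is close to $g(v)$''. For a Taylor remainder, this relation does not
depend on $x_0$. For $g(z)=f(z)-az$, it depends only on $\rv_\lambda(a)$, and one
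such parameter is exactly what Definition~\ref{defn:hmin} permits. The first
observation gives the Taylor estimate, and the second gives differentiability.

As a result, several stages of the original proof are no longer needed:
\begin{itemize}
\item the parametrization of finite sets and of balls by $\RV$
\cite[Lemmas~2.5.3 and~2.5.4]{CHR};
\item the preliminary results on infinite fibers, piecewise injectivity and
images of balls, the valuative Jacobian Property, and the simultaneous
preparation of domain and range \cite[2.8.1--2.8.3, 2.8.5, 2.8.6]{CHR};
\item the criterion for preparability \cite[Lemma~2.10.3]{CHR};
\item the passage through finitely-valued derivatives in
\cite[Section~3.1]{CHR};
\item the joint induction on three forms of the Taylor estimate, with its
separate case for discrete value groups \cite[Lemmas~3.3.3--3.3.5]{CHR}.
\end{itemize}

No result of \cite{CHR} is assumed below, but several ideas are taken from
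there. The lemmas of Subsection~\ref{sec:generic} are routine variants of
\cite[2.4.4, 2.6.2, 2.7.1]{CHR}. The covering argument in
Proposition~\ref{prop:mv} is that of \cite[Lemma~2.8.4(1)]{CHR}. In
Lemma~\ref{lem:equiv}, the repetition of steps with equal leading terms is
adapted from the proof of \cite[Lemma~3.1.5]{CHR}, and the use of divisibility
comes from \cite[Lemma~3.3.1]{CHR}, where it is credited to W.~Singhof. The
closest precedent for our method is Case~2 in the proof of
\cite[Lemma~3.3.3]{CHR}, which combines covering and divisibility to treat a
boundary case for discrete value groups. What we add is that this combination
can be made to work at every radius and for every value group, and that it then
proves the whole theorem, including the existence of derivatives.

Section~\ref{sec:tools} leads up to the mean value inequality, and
Section~\ref{sec:appl} contains its applications. We do not revisit the results
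of \cite{CHR} in several variables.

\section{Generic balls and a mean value inequality}\label{sec:tools}

\subsection{Notation and conventions}
For $\gamma\in\Gamma_K^\times$, the open and the closed ball of radius $\gamma$
around $a$ are denoted by $B_{<\gamma}(a)$ and $B_{\le\gamma}(a)$. Since every
radius is the value of an element of $K$, an inclusion
$B_{<\gamma}(a)\subset B_{<\delta}(a)$ forces $\gamma\le\delta$. Since the residue
characteristic is $0$, we have $|n|=1$ for all non-zero integers $n$.

Put $\dist(x,C):=\min_{c\in C}|x-c|$. The ball $\lambda$-next to $C$ containing a
point $x\notin C$ is the open ball of radius $\lambda\dist(x,C)$ around $x$. Thus
$C$ $\lambda$-prepares $X$ if and only if
\begin{equation}\label{eq:prep}
x\in X\ \text{ and }\ |y-x|<\lambda\dist(x,C)\quad\Longrightarrow\quad y\in X.
\end{equation}

Unless parameters are specified, ``definable'' allows arbitrary ones. Elements
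of $\Gamma_K$ are definable over $\RV$, so they may be used whenever parameters
from $\RV$ are allowed.

\begin{conv}
We fix the set $A\subset K$, and we assume that $A$ is finite and that $K$ is
$\aleph_0$-saturated. This does not weaken the main results: the definition of
$f$ involves finitely many parameters, and once a formula for $C$ is given, the
conclusions are first order, so they descend from an elementary extension.
\end{conv}

\subsection{Generic balls and preparation of families}\label{sec:generic}

\begin{defn}[Generic, homogeneous]
An open ball is \emph{generic} if it is disjoint from every finite $A$-definable
set. A ball is \emph{homogeneous} over a set $P$ of parameters if all its points
have the same type over $P$.
\end{defn}

\begin{lem}[Generic balls]\label{lem:generic}
\leavevmode
\begin{enumerate}
\item If a definable property of open balls holds for all generic balls, then
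there is a finite $A$-definable set $C$ such that it holds for all balls $1$-next
to $C$.
\item Let $B$ be a generic ball of radius $\mu$, and let $B'\subset B$ be an open
ball of radius $\lambda\mu$. Then $B'$ is homogeneous over
$A\cup\RV\cup\{\xi\}$ for each $\xi\in\RV_\lambda$. In particular, if
$f\colon K\to K$ is $(A\cup\RV)$-definable, then $\rv_\lambda\circ f$ is constant
on $B'$ and $|f|$ is constant on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise each finite $A$-definable set is avoided by an open ball without
the property. By saturation, a single such ball avoids them all.

(2) For $x,y\in B'$ and any finite non-empty $A$-definable $C$, we have
$|y-x|<\lambda\mu\le\lambda\dist(x,C)$. Now apply Definition~\ref{defn:hmin}
and \eqref{eq:prep}. For the last assertion, let $\xi$ be one of the values of
$\rv_\lambda\circ f$ on $B'$; the case $\lambda=1$ gives the constancy of $|f|$.
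\end{proof}

\begin{lem}[Preparing families]\label{lem:families}
Let $(X_{\lambda,\xi})$ be a definable family of subsets of $K$, indexed by a
definable set of pairs $(\lambda,\xi)$ with $\xi\in\RV_\lambda$. Then there is a
single finite set $C$ which $\lambda$-prepares $X_{\lambda,\xi}$ for all these
pairs.
\end{lem}

\begin{proof}
Say the family is defined over the finite set $A'\subset K$. By
Definition~\ref{defn:hmin}, each $X_{\lambda,\xi}$ is $\lambda$-prepared by some
finite $A'$-definable $C$. For fixed $C$, this is an $A'$-definable condition on
$(\lambda,\xi)$. By saturation, finitely many sets $C$ suffice, and we take their
union.
\end{proof}

\begin{lem}[Nested balls]\label{lem:nested}
Let $(D_\gamma)_{\gamma\in S}$ be a definable family of closed balls, totally
ordered by inclusion, where $\emptyset\ne S\subset\Gamma_K^\times$. Then the
$D_\gamma$ have a common point.
\end{lem}

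\begin{proof}
Lemma~\ref{lem:families}, applied to $X_{1,\xi}:=D_{|\xi|}$, gives a finite set
$C$ which $1$-prepares every $D_\gamma$. If some $D_\gamma$ misses $C$, then by
\eqref{eq:prep} it is contained in every member of the family that it meets,
hence in all of them. Otherwise the sets $C\cap D_\gamma$ form a chain of
non-empty finite sets, and so they have a common point.
\end{proof}

\subsection{Equivalence relations on homogeneous balls}
In this subsection and the next, $P$ is a set of parameters containing $\RV$, and
$D$ is a closed ball of radius $\rho$ which is homogeneous over $P$. A binary
relation on $D$ is \emph{relatively $P$-definable} if it is the restriction of a
$P$-definable relation on $K$. The next lemma serves as a substitute for
connectedness.

\begin{lem}[Equivalence relations]\label{lem:equiv}
Let $\sim$ be a relatively $P$-definable equivalence relation on $D$.
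\begin{enumerate}
\item If $x\sim y$ and $x\ne y$, then every open ball of radius $|x-y|$ in $D$
lies in a single class.
\item If $\sim$ has finitely many classes, then it has only one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $h:=y-x$. The condition
\begin{equation}\label{eq:step}
\text{there is $w$ such that $z\sim w$ and $\rv(w-z)=\rv(h)$}
\end{equation}
on $z\in D$ is given by a formula over $P$; note that $\rv(w-z)=\rv(h)$ already
implies $w\in D$. It holds for $z=x$, hence for all $z\in D$. We can therefore
find a sequence $x=x_0\sim x_1\sim x_2\sim\cdots$ with
$\rv(x_{i+1}-x_i)=\rv(h)$. For $i<j$ we have $|x_j-x_i-(j-i)h|<|h|$, and so
$|x_j-x_i|=|h|$. Thus the balls $B_{<|h|}(x_i)$ are pairwise disjoint.

Take a finite set which $1$-prepares the class of $x$. One of the balls
$B_{<|h|}(x_i)$ misses this set, and so lies in that class. Hence the condition
\begin{equation}\label{eq:ball}
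z\sim w\ \text{ for all }w\in B_{<|h|}(z)
\end{equation}
holds for some $z\in D$. It is again given by a formula over $P$, so it holds for
all $z\in D$.

(2) Together, \eqref{eq:step} and \eqref{eq:ball} show that if $x\sim x+h$ for
one $x\in D$, then $z\sim z+h$ for all $z\in D$. So the classes are cosets of a
subgroup $H$ of the additive group $G:=B_{\le\rho}(0)$. If $H$ has finite index
$n$, then $nG\subset H$. But $nG=G$, since $|n|=1$.
\end{proof}

\subsection{The mean value inequality}

\begin{prop}[Mean value inequality]\label{prop:mv}
Let $P$, $D$ and $\rho$ be as above, let $g\colon K\to K$ be definable with
arbitrary parameters, and let $M\in\Gamma_K^\times$. Suppose that
\begin{itemize}
\item[(a)] for each $z\in D$ there is a radius $\sigma\le\rho$ such that
$g(B_{<\sigma}(z))\subset B_{<M\sigma}(g(z))$;
\item[(b)] the relation $|g(u)-g(v)|\le M\rho$ on $D$ is relatively
$P$-definable.
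\end{itemize}
Then $|g(u)-g(v)|\le M\rho$ for all $u,v\in D$.
\end{prop}

\begin{proof}
Fix $b\in D$. By Lemma~\ref{lem:families}, there is a finite set $C$ which
$\lambda$-prepares
\[
X_{\lambda,\xi}:=g\big(b+\rv_\lambda^{-1}(\xi)\big)
\]
for all $\lambda$ and all $\xi\in\RV_\lambda$. Given $z\in D$, take $\sigma$ as
in (a), and put $\lambda:=\sigma/\rho$ and $\xi:=\rv_\lambda(z-b)$. Since
$\lambda|z-b|\le\sigma$, the set $b+\rv_\lambda^{-1}(\xi)$ is contained in
$B_{<\sigma}(z)$. Therefore
\[
g(z)\in X_{\lambda,\xi}\subset B_{<M\sigma}(g(z)).
\]
By \eqref{eq:prep}, this forces $\lambda\dist(g(z),C)\le M\sigma$, that is,
$\dist(g(z),C)\le M\rho$.

So $g(D)$ is covered by finitely many closed balls of radius $M\rho$. This means
that the equivalence relation in (b) has finitely many classes. By
Lemma~\ref{lem:equiv}(2), it has only one.
\end{proof}

\begin{remark}\label{rem:a}
Condition (a) holds if $g$ is differentiable on $D$ with $|g'|\le M$. Indeed, for
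$w\ne z$ close enough to $z$, the quotient $(g(w)-g(z))/(w-z)$ differs from
$g'(z)$ by less than $M$, so that $|g(w)-g(z)|\le M|w-z|$.
\end{remark}

\section{Derivatives, Taylor approximation and the Jacobian Property}
\label{sec:appl}

In this section, $f\colon K\to K$ is an arbitrary $(A\cup\RV)$-definable
function. We let $f'(x)$ be the limit of the difference quotients at $x$ when
this limit exists, and $0$ otherwise. Then $f'$ is again
$(A\cup\RV)$-definable, so each result about $f$ also applies to all $f^{(i)}$.

\subsection{Existence of derivatives}

\begin{thm}[Differentiability]\label{thm:der}
The function $f$ is differentiable, and hence infinitely differentiable, on every
generic ball.
\end{thm}

\begin{proof}
Let $b$ be a point of a generic ball of radius $\mu$, and put
$q(x):=(f(x)-f(b))/(x-b)$ for $x\ne b$.

\medskip

Step 1: For every $\lambda$, we have
\begin{equation}\label{eq:cauchy}
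|q(x)-q(y)|\le\lambda|q(y)|\qquad\text{whenever }0<|y-b|\le|x-b|<\lambda\mu.
\end{equation}

\medskip

Put $\sigma:=|y-b|$, $\rho:=|x-b|$, $a:=q(y)$ and $g(z):=f(z)-az$. Let
$M\in\Gamma_K^\times$ be arbitrary with $M\ge\lambda|a|$. By
Lemma~\ref{lem:generic}(2), the ball $D:=B_{\le\rho}(b)$ is homogeneous over
$P:=A\cup\RV\cup\{\rv_\lambda(a)\}$. Consider two equivalence relations on $D$:
\begin{align*}
u\approx v\ &:\Longleftrightarrow\ |u-v|\le\sigma\ \text{ and }\
|g(u)-g(v)|<M\sigma,\\
u\sim v\ &:\Longleftrightarrow\ |g(u)-g(v)|\le M\rho.
\end{align*}
If we replace $a$ by any $a'$ with $\rv_\lambda(a')=\rv_\lambda(a)$, then
$g(u)-g(v)$ changes by $(a-a')(u-v)$, where $|a-a'|<M$. This affects neither
relation. Quantifying over $a'$, we see that both are relatively $P$-definable.
In particular, condition (b) of Proposition~\ref{prop:mv} holds.

By the choice of $a$ we have $g(y)=g(b)$, so $y\approx b$. By
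Lemma~\ref{lem:equiv}(1), every open ball of radius $\sigma$ in $D$ lies in one
class of $\approx$, which gives condition (a). The proposition yields
$|g(x)-g(b)|\le M\rho$, that is, $|q(x)-a|\le M$. This holds for every non-zero
$M\ge\lambda|a|$, so \eqref{eq:cauchy} follows, also when $a=0$.

\medskip

Step 2: The function $q$ has a limit at $b$.

\medskip

Fix $\lambda_0<1$. By \eqref{eq:cauchy}, $|q|$ has a constant value $\kappa$ on
$B_{<\lambda_0\mu}(b)\setminus\{b\}$. If $\kappa=0$, the limit is $0$. Otherwise,
for $\lambda\le\lambda_0$, \eqref{eq:cauchy} shows that $q$ maps
$B_{<\lambda\mu}(b)\setminus\{b\}$ into a unique closed ball $D_\lambda$ of radius
$\lambda\kappa$. These balls are nested, so by Lemma~\ref{lem:nested} they have a
common point $c$. Then $|q(x)-c|\le\lambda\kappa$ whenever
$0<|x-b|<\lambda\mu$, so $c$ is the limit.
\end{proof}

\subsection{Taylor approximation and its consequences}
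Write
\[
T^{\le r}_{f,x_0}(x):=\sum_{i=0}^r\frac{f^{(i)}(x_0)}{i!}(x-x_0)^i,
\qquad T^{\le-1}_{f,x_0}:=0.
\]

\begin{thm}[Taylor approximation]\label{thm:taylor}
For each $r\in\NN$ there is a finite $A$-definable set $C$ such that, on each
ball $B$ $1$-next to $C$, the function $f$ is $r+1$ times differentiable,
$|f^{(r+1)}|$ is constant, and
\begin{equation}\label{eq:taylor}
|f(x)-T^{\le r}_{f,x_0}(x)|\le|f^{(r+1)}(x_0)|\cdot|x-x_0|^{r+1}
\qquad(x_0,x\in B).
\end{equation}
\end{thm}

The proof is in Subsection~\ref{sec:proof} and can be read at once. The rest of
the present subsection deduces the Jacobian Property. Note that
\eqref{eq:taylor} holds in particular on every generic ball, since such a ball
lies in a ball $1$-next to $C$.

\begin{lem}[Size of the derivative]\label{lem:size}
On a generic ball $B$ of radius $\mu$, we have $\mu|f'|\le|f|$.
\end{lem}

\begin{proof}
Suppose that $\mu|f'(b)|>|f(b)|$ for some $b\in B$. Then $f$ does not vanish
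identically on $B$, so $f(b)\ne0$ because $|f|$ is constant on $B$. For $x\ne b$
close enough to $b$, there is $\lambda\le1$ with
\[
|f(x)-f(b)|=|f'(b)|\cdot|x-b|=\lambda|f(b)|.
\]
Then $|x-b|<\lambda\mu$ and $\rv_\lambda(f(x))\ne\rv_\lambda(f(b))$, contrary to
Lemma~\ref{lem:generic}(2).
\end{proof}

\begin{cor}[Jacobian Property]\label{cor:JP}
There is a finite $A$-definable set $C$ such that, for every $\lambda$ and every
ball $B'$ $\lambda$-next to $C$:
\begin{enumerate}
\item $f$ is differentiable on $B'$, and $\rv_\lambda\circ f'$ is constant there;
\item $\rv_\lambda\big(\frac{f(y)-f(x)}{y-x}\big)=\rv_\lambda(f'(x))$ for all
distinct $x,y\in B'$;
\item $f$ maps each open ball in $B'$ onto a point or onto an open ball.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:generic}(1), it is enough to fix a generic ball $B$, of radius
$\mu$ say, and to prove (1)--(3) for all $\lambda$ and all open balls
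$B'\subset B$ of radius $\lambda\mu$. Item (1) follows from
Theorem~\ref{thm:der} and Lemma~\ref{lem:generic}(2). Let $m$ be the constant
value of $|f'|$ on $B$. By \eqref{eq:taylor} for $r=1$ and by
Lemma~\ref{lem:size} for $f'$, distinct $x,y\in B$ satisfy
\begin{equation}\label{eq:first}
\Big|\frac{f(y)-f(x)}{y-x}-f'(x)\Big|\le|f''(x)|\cdot|y-x|\le m\,\frac{|y-x|}{\mu}.
\end{equation}
This gives (2). It also shows that $|f(y)-f(x)|=m|y-x|$ on $B$.

For (3), we may assume $m\ne0$. An open ball $U=B_{<\delta}(b)\subset B$ is then
mapped into $V:=B_{<m\delta}(f(b))$. We prove $f(U)=V$ by Newton's method, as in
the proof of \cite[Theorem~2.7.2]{CHR}. Suppose that $w\in V\setminus f(U)$. For
each value $\gamma$ of $|f-w|$ on $U$, the set
$\{y\in U : |f(y)-w|\le\gamma\}$ is a closed ball of radius $\gamma/m<\delta$. By
Lemma~\ref{lem:nested}, these balls have a common point $x$, which minimizes
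$|f-w|$ on $U$. But $y:=x+(w-f(x))/f'(x)$ lies in $U$, and \eqref{eq:first} gives
$|f(y)-w|<m|y-x|=|f(x)-w|$, a contradiction.
\end{proof}

\begin{remark}
Items (1) and (2), taken for all $\lambda$, show that $f$ is strictly
differentiable outside $C$; this is \cite[Theorem~3.1.4]{CHR}. Applying
Lemma~\ref{lem:size} to $f^{(r)}$ bounds the right hand side of
\eqref{eq:taylor} by $|f^{(r)}(x_0)|\cdot|x-x_0|^{r+1}/\mu$ on a generic ball of
radius $\mu$. With Lemma~\ref{lem:generic}(1), this gives the variant
\cite[Corollary~3.2.5]{CHR}.
\end{remark}

\subsection{Proof of the Taylor estimate}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
By Lemma~\ref{lem:generic}(1), it suffices to prove the three assertions on a
generic ball $B$. Differentiability is Theorem~\ref{thm:der}, and each
$|f^{(i)}|$ is constant on $B$ by Lemma~\ref{lem:generic}(2). We prove
\eqref{eq:taylor} on $B$ for all $f$ at once, by induction on $r$. The argument
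below includes the case $r=0$.

Let $x_0,x\in B$ be distinct. Put $\rho:=|x-x_0|$ and $D:=B_{\le\rho}(x_0)$. Then
$D\subset B$, so $D$ is homogeneous over $P:=A\cup\RV$. Put
\[
g:=f-T^{\le r}_{f,x_0},
\]
and let $M\in\Gamma_K^\times$ be arbitrary with $M\ge|f^{(r+1)}(x_0)|\rho^r$. For
$1\le i\le r+1$ we have $g^{(i)}=f^{(i)}-T^{\le r-i}_{f^{(i)},x_0}$ on $B$, and
therefore
\begin{equation}\label{eq:gi}
|g^{(i)}(u)|\le|f^{(r+1)}(x_0)|\,\rho^{r+1-i}\le M\rho^{1-i}\qquad(u\in D).
\end{equation}
Here we use the induction hypothesis for $f^{(i)}$ when $i\le r$, and the
constancy of $|f^{(r+1)}|$ when $i=r+1$. In particular $|g'|\le M$ on $D$, so
condition (a) of Proposition~\ref{prop:mv} holds by Remark~\ref{rem:a}.

Since $f-g$ is a polynomial of degree at most $r$, the functions $f$ and $g$ have
the same Taylor remainders of order $r$. So for $u,v\in D$,
\[
f(v)-T^{\le r}_{f,u}(v)=g(v)-g(u)-\sum_{i=1}^r\frac{g^{(i)}(u)}{i!}(v-u)^i.
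\]
By \eqref{eq:gi}, each term of the sum has norm at most $M\rho$. Hence
\[
|g(v)-g(u)|\le M\rho\iff|f(v)-T^{\le r}_{f,u}(v)|\le M\rho.
\]
The condition on the right involves only $f$ and the value $M\rho$, so it is
$P$-definable. This is condition (b).

Proposition~\ref{prop:mv} now gives $|g(x)|=|g(x)-g(x_0)|\le M\rho$. This holds
for every non-zero $M\ge|f^{(r+1)}(x_0)|\rho^r$, so \eqref{eq:taylor} follows,
also when $f^{(r+1)}(x_0)=0$.
\end{proof}

\subsection{An open question}
In several variables, the Taylor estimate is known on boxes
\cite[Theorem~5.6.1]{CHR}. A stronger form, on the open fibers of a definable map
$K^n\to\RV^m$, is described as work in progress in
\cite[Goal Statement~2.4]{Clu}.

\begin{question}
Is there an analogue of Proposition~\ref{prop:mv} on such fibers which yields
this stronger form?
\end{question}

\end{document}
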